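\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Even Dimensional Fixed Point Spaces in $\R^8$\\
{\normalsize A short proof of Lauterbach's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic Ize conjecture predicts an odd dimensional fixed point space in
every absolutely irreducible representation. Lauterbach refuted it in
dimension eight with a family of finite groups $G(\ell)$. His proof rests on
a coset enumeration and on a reduction to earlier examples in $\R^4$. We give
a direct proof of about one page. Each $G(\ell)$ is the product of a group of
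complex scalars of odd order with one fixed group of order $64$, and the
latter commutes with a second complex structure. Sylow's theorem then shows
that all fixed point spaces have even dimension. The accompanying bifurcation
results in $\R^4$ and $\R^8$ follow from a single computation in a plane. The
original theorem also claims even dimensions for the limiting Lie group. This
clause has been withdrawn by Lauterbach and Schwenker, and we close with an
explicit counterexample to it.
\end{abstract}

\section{Introduction}

The standard existence theorems for symmetry breaking steady states require a
fixed point space of dimension one, or at least of odd dimension. Lauterbach
and Matthews \cite{LM} discovered that an absolutely irreducible action on
$\R^4$ need not have such a space. Lauterbach \cite{L} then constructed groups
$G(\ell)$ of order $64+128\ell$ with the same behavior on $\R^8$. This is
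Theorem B of \cite{L}, and our purpose is to give a short proof of it. We
keep the lettering of the theorems in \cite{L}.

The proof in \cite{L}, the only one we know of, has three stages. Relations
among the generating matrices are fed into an Abstract Generation Theorem,
which yields the group order by an enumeration of cosets. Next a Weyl group
is identified with one of the groups of \cite{LM}, by a computation depending
on a residue modulo $8$. Finally irreducibility and parity are lifted from
$\R^4$ to $\R^8$.

We use none of these stages. In complex coordinates one sees that
\[
G(\ell)=\mu_{2\ell+1}\rtimes P,
\]
where $\mu_{2\ell+1}$ is a group of scalar roots of unity and $P$ is a
$2$-group independent of $\ell$. A subgroup fixing a nonzero vector contains
no nontrivial scalar, so it is conjugate to a subgroup of $P$. The main point
is that $P$, unlike $G(\ell)$, commutes with a real linear map $J$ satisfying
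$J^2=-1$. The fixed point spaces of its subgroups are therefore complex
vector spaces.

The complete proof is in Sections \ref{sec:groups} and \ref{sec:proof}, which
can be read on their own. Section \ref{sec:ize} recalls the background.
Sections \ref{sec:bif4} and \ref{sec:bif8} recover the bifurcation results of
\cite{L}. One clause of the original Theorem B cannot be proved, because it
is false: the closure of the union of the $G(\ell)$ does have an odd
dimensional fixed point space. This was pointed out in the introduction of
\cite{LS}, and we verify it in Section \ref{sec:remarks}. All other
assertions of Theorem B are proved here, for the original matrices and for
all $\ell$.

Throughout, $S^1\subset\C$ and its subgroup $\mu_m$ of $m$-th roots of unity
act on $\C^n=\R^{2n}$ as scalars, and dimensions are real dimensions. An
isometry of $\C^n$ is called \emph{monomial} if it is complex linear or
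antilinear and permutes the complex coordinate axes. Such a map normalizes
$S^1$ and every $\mu_m$.

\section{The Ize conjecture}\label{sec:ize}

A real representation $V$ of a compact Lie group $\Gamma$ is \emph{absolutely
irreducible} if only real multiples of the identity commute with $\Gamma$. By
a \emph{bifurcation problem} we mean a smooth equivariant map
$X:V\times\R\to V$ with
\[
X(0,\lambda)=0,\qquad D_vX(0,\lambda)=\sigma(\lambda)\,\mathrm{id},\qquad
\sigma(0)=0\neq\sigma'(0).
\]
A property is \emph{generic} if it holds on an open and dense set of such
problems in the weak $C^\infty$ topology. Following Field \cite{F}, we call an
isotropy type \emph{generically symmetry breaking} if generically a branch of
nontrivial zeros of this type emanates from $(0,0)$.

Ize's conjecture, recorded in \cite{F}, is that absolute irreducibility
forces steady states to bifurcate. It would follow by degree theory from the
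algebraic Ize conjecture, which asks for a subgroup $H$ with $\dim\Fix(H)$
odd. The algebraic conjecture fails in dimensions $4$ and $8$
\cite{LM,L,LS}, while Ruan \cite{R} proved it for finite solvable groups in
dimension $6$. Ghanem \cite{Gh} has recently studied the consequences of the
parity condition for global bifurcation.

Several of our ingredients have precedents. Bartel and Dokchitser
\cite[Section 4]{BD} study multiplicities in permutation representations of
groups $C\rtimes P$, with $C$ cyclic and $P$ a $p$-group of coprime order.
They discard the subgroups meeting $C$ nontrivially and pass to subgroups of
$P$, and our use of Sylow's theorem is the same reduction. A complex structure
with which every group element commutes or anticommutes occurs in \cite{LM};
it corresponds to our scalar $i$, not to $J$. The extra circle symmetry of
cubic equivariants, used in Lemma \ref{lem:plane}, was noticed in \cite{LM}
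and exploited in \cite{LS}. The passage to polar coordinates in that lemma is
standard, see \cite{F}. What we add is the decomposition of Lauterbach's
groups and the map $J$.

\section{Bifurcations in $\R^4$}\label{sec:bif4}

For unit quaternions $a,b$ let $[a,b]$ be the map $v\mapsto\bar avb$ of the
quaternions. The third family of \cite{LM} consists of the groups
\[
G_3(m)=\langle[e^{\pi i/m},1],[1,i],[j,1],[1,j]\rangle,\qquad
m\ge3\text{ odd}.
\]
Let $G_3$ be the closure of their union, and let $H_1,H_2,H_3$ be the groups
of order two generated by $[j,i]$, $[j,j]$, $[j,ij]$ respectively.

\begin{thmA}
A generic bifurcation problem for $G_3(m)$, or for $G_3$, has branches of
nontrivial zeros in each of the planes $\Fix(H_\nu)$. For $G_3(m)$ these zeros
have isotropy exactly $H_\nu$, so all three types are generically symmetry
breaking.
\end{thmA}

We formulate the analytic step so that it also applies in $\R^8$.

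\begin{lemma}\label{lem:plane}
Let $n\ge2$, $m\ge3$, and let $\Gamma\supset\mu_{2m}$ be a compact group of
monomial maps of $\C^n$. Suppose that $E=\R^2\times\{0\}\subset\C^2\times\{0\}$
is the fixed point space of a subgroup, and that $\Gamma$ has elements which
preserve $\C^2\times\{0\}$ and act on it by
\begin{equation}\label{eq:Q}
(z_1,z_2)\mapsto(iz_1,-iz_2)\quad\text{and}\quad(z_1,z_2)\mapsto(z_2,-z_1).
\end{equation}
Then a generic bifurcation problem has branches of nontrivial zeros in $E$.
\end{lemma}

\begin{proof}
Since $-1\in\Gamma$, the map $X(\cdot,\lambda)$ is odd. Let $C$ be the cubic
Taylor term of $X(\cdot,0)$. Both maps are equivariant, so they preserve $E$.
A scalar $\xi\in S^1$ multiplies a cubic monomial in the $z_\nu,\bar z_\nu$
by $\xi^d$ with $d\in\{\pm1,\pm3\}$. Only monomials with
$d\equiv1\pmod{2m}$, that is with $d=1$, can occur in $C$. Hence $C$ commutes
with $S^1$. By \eqref{eq:Q} its restriction to $E$ commutes with
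$(x,y)\mapsto-i(ix,-iy)=(x,-y)$ and with $(x,y)\mapsto(y,-x)$. Therefore
\[
C(x,y)=(\alpha x^3+\beta xy^2,\ \beta x^2y+\alpha y^3),\qquad
\alpha,\beta\in\R.
\]
The condition $\alpha\neq\beta$ is open. It is also dense, since the map
$z\mapsto(|z_\nu|^2z_\nu)_\nu$ commutes with all monomial maps, and adding
$\varepsilon$ times this map to $X$ changes $\alpha-\beta$ by $\varepsilon$.

Assume $\alpha\ne\beta$ and consider the vectors $u=(\cos\phi,\sin\phi)$ and
$u'=(-\sin\phi,\cos\phi)$ in $E$. Taylor's formula gives
$X(ru,\lambda)=\sigma(\lambda)ru+r^3Y(r,\phi,\lambda)$, where $Y$ is smooth
with values in $E$ and $Y(0,\phi,0)=C(u)$. For $r\neq0$ the equation $X=0$
becomes
\[
\sigma(\lambda)+r^2\langle Y,u\rangle=0,\qquad\langle Y,u'\rangle=0.
\]
We have $\langle C(u),u'\rangle=\frac14(\beta-\alpha)\sin4\phi$. So this
system is satisfied at $r=\lambda=0$, $\phi\in\frac\pi4\mathbb Z$. At these
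points its Jacobian with respect to $(\lambda,\phi)$ is triangular, with
diagonal entries $\sigma'(0)$ and $\pm(\beta-\alpha)$. The implicit function
theorem gives smooth branches parametrized by $r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The map $[1,\frac12(1+i+j+ij)]$ normalizes $G_3(m)$ and $G_3$ and permutes
the $H_\nu$ cyclically. Thus it suffices to treat $H_2$. Write $v=z_1+z_2j$.
Then $[e^{\pi i/m},1]$ generates $\mu_{2m}$, the elements $[1,i]$ and $[1,-j]$
are the maps \eqref{eq:Q}, and $[j,j]$ is complex conjugation. These four
elements generate $G_3(m)$, and $\Fix(H_2)=\R^2$. So Lemma \ref{lem:plane}
applies to $G_3(m)$ and to $G_3$.

The complex linear elements of $G_3(m)$ form a subgroup of index two. They are
the maps $v\mapsto\eta vq$ with $\eta\in\mu_m$ and $q\in\langle i,j\rangle$.
If such a map fixes some $v\neq0$, then its fourth power shows that
$\eta^4=1$, whence $\eta=1$ and $q=1$. The isotropy subgroup of a nonzero
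vector thus has order at most two, and on $\Fix(H_2)\setminus\{0\}$ it equals
$H_2$.
\end{proof}

\section{Construction of the groups}\label{sec:groups}

We first recall the generators from \cite{L}. For $\ell\ge1$ put
$\tau=2\ell+1$ and $k=4\tau=4+8\ell$. Let $\zeta_k=d_1+id_2$ be any primitive
$k$-th root of unity, and let $f=\pm1/\sqrt2$, with either sign. From the
blocks
\[
F_1=\begin{pmatrix}-f&-f\\-f&f\end{pmatrix},\quad
F_2=\begin{pmatrix}-f&f\\f&f\end{pmatrix},\quad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
\[
T=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
D=\begin{pmatrix}-d_2&-d_1\\d_1&-d_2\end{pmatrix}
\]
form the $8\times8$ matrices $R_3(k)=\diag(D,D,D,D)$ and
\[
R_1=\begin{pmatrix}0&0&0&F_1\\0&0&F_2&0\\0&F_1&0&0\\F_2&0&0&0\end{pmatrix},
\qquad
R_2=\begin{pmatrix}-S&0&0&0\\0&S&0&0\\0&0&0&-T\\0&0&T&0\end{pmatrix}.
\]

\begin{definition}
We set $G(\ell)=\langle R_1,R_2,R_3(k)\rangle$ and $P=\langle R_1,R_2\rangle$.
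\end{definition}

\begin{thmB}
For every $\ell\ge1$ the following hold.
\begin{enumerate}
\item The order of $G(\ell)$ is $16k=64+128\ell$.
\item The action of $G(\ell)$ on $\R^8$ is absolutely irreducible.
\item If $4+8\ell_1$ divides $4+8\ell_2$, then $G(\ell_1)\subset G(\ell_2)$.
The closure $G$ of $\bigcup_\ell G(\ell)$ is a compact Lie group, and its
action on $\R^8$ is absolutely irreducible.
\item For every subgroup $H$ of $G(\ell)$, in particular for every isotropy
subgroup, $\dim\Fix(H)$ is even.
\end{enumerate}
\end{thmB}

Identify $\R^8$ with $\C^4$ by $z_\nu=x_{2\nu-1}+ix_{2\nu}$, and put
$\omega=-f(1+i)$, so that $|\omega|=1$ and $\omega^2=i$. The blocks
$F_1,F_2,S,T,D$ send $w\in\C$ to $\omega\bar w$, $\bar\omega\bar w$,
$i\bar w$, $\bar w$, $i\zeta_kw$ respectively. Hence $R_3(k)$ is the scalar
$i\zeta_k$, and
\begin{equation}\label{eq:gens}
R_1z=(\omega\bar z_4,\bar\omega\bar z_3,\omega\bar z_2,\bar\omega\bar z_1),
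\qquad
R_2z=(-i\bar z_1,i\bar z_2,-\bar z_4,\bar z_3).
\end{equation}
From this we read off
\begin{gather}
R_1^2=\diag(i,-i,i,-i),\qquad R_2^2=\diag(1,1,-1,-1),\label{eq:squares}\\
R_1R_2z=(\omega z_3,-\bar\omega z_4,\bar\omega z_2,\omega z_1),\qquad
(R_1R_2)^2z=(z_2,-z_1,iz_4,iz_3).\label{eq:product}
\end{gather}
The proof of Theorem B needs two facts about $P$. Neither involves $\ell$.

\begin{lemma}\label{lem:order}
The group $P$ has order $64$ and contains $-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:squares} the group $\Delta=\langle R_1^2,R_2^2\rangle$ consists
of the eight matrices $\delta(a,b)=\diag(a,\bar a,b,\bar b)$ with $a^4=1$ and
$b=\pm a$. It contains $-1$. It is normal in $P$, since conjugation by $R_1$
and by $R_2$ takes $\delta(a,b)$ to $\delta(b,a)$ and to $\delta(\bar a,b)$.
The quotient $P/\Delta$ is generated by two involutions, the images of $R_1$
and $R_2$. Their product has order four, because by \eqref{eq:product} the map
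$(R_1R_2)^2$ is not diagonal and has square $-1$. So $P/\Delta$ is dihedral of
order eight.
\end{proof}

\begin{lemma}\label{lem:J}
The real linear map $Jz=(\bar z_2,-\bar z_1,-\bar z_4,\bar z_3)$ satisfies
$J^2=-1$ and commutes with $P$.
\end{lemma}

\begin{proof}
The first claim is immediate, and \eqref{eq:gens} gives
\begin{align*}
R_1Jz&=(\omega z_3,-\bar\omega z_4,-\omega z_1,\bar\omega z_2)=JR_1z,\\
R_2Jz&=(-iz_2,-iz_1,-z_3,-z_4)=JR_2z.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem B}\label{sec:proof}

\begin{enumerate}
\item Since $\tau$ is odd, $\zeta_k=\pm i\eta$ with $\eta$ a primitive
$\tau$-th root of unity. Thus $R_3(k)=\mp\eta$. As $-1\in P$, the group
$G(\ell)$ is generated by $P$ and $\mu_\tau$. Now $P$ normalizes $\mu_\tau$,
and the two groups have coprime orders by Lemma \ref{lem:order}. Therefore
\begin{equation}\label{eq:split}
G(\ell)=\mu_\tau\rtimes P .
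\end{equation}
This group has order $64\tau=16k$, and $P$ is a Sylow $2$-subgroup of it.

\item Let $L$ be a real linear map commuting with $G(\ell)$. It commutes with
the scalar $\eta$, which is not real because $\tau\ge3$. So $L$ is complex
linear. By \eqref{eq:squares} the four coordinate axes are the joint
eigenspaces of $R_1^2$ and $R_2^2$, so $L$ is diagonal. By \eqref{eq:product}
the complex linear map $R_1R_2$ permutes the axes transitively, so $L$ is a
scalar. This scalar is real, since it commutes with the antilinear map $R_1$.

\item If $4\tau_1$ divides $4\tau_2$, then $\mu_{\tau_1}\subset\mu_{\tau_2}$,
and \eqref{eq:split} gives the inclusion. The roots of unity of odd order are
dense in $S^1$ and $P$ is finite, so $G=S^1P$. This is a closed subgroup of
$\mathbf O(8)$, hence a compact Lie group. It acts absolutely irreducibly
because its subgroup $G(1)$ does.

\item We may assume $\Fix(H)\neq\{0\}$. Then $H$ contains no scalar other than
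$1$. So $H$ embeds in $G(\ell)/\mu_\tau\cong P$ and is a $2$-group. By Sylow's
theorem $gHg^{-1}\subset P$ for some $g\in G(\ell)$. By Lemma \ref{lem:J} the
space $\Fix(gHg^{-1})=g\Fix(H)$ is invariant under $J$. Since $J^2=-1$, its
dimension is even.\qed
\end{enumerate}

\section{Bifurcations in $\R^8$}\label{sec:bif8}

We now obtain \cite[Proposition 1]{L}, with an explicit plane carrying the
steady states.

\begin{proposition}
The plane $E=\{(x,y,0,0)\in\C^4: x,y\in\R\}\subset\Fix(R_2^2)$ is the fixed
point space of an isotropy subgroup of $G(\ell)$ whose type is generically
symmetry breaking.
\end{proposition}

\begin{proof}
The group $G(\ell)$ consists of monomial maps and contains $\mu_{2\tau}$. On
$\Fix(R_2^2)=\C^2\times\{0\}$ the elements $R_1^2$ and $(R_1R_2)^2$ act as in
\eqref{eq:Q}, and $R_1^2R_2$ acts by complex conjugation. Thus $E=\Fix(K)$ for
$K=\langle R_2^2,R_1^2R_2\rangle$, and Lemma \ref{lem:plane} generically gives
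branches in $E$. The isotropy subgroup of a nonzero point of $E$ contains $K$.
Its fixed point space is therefore a nonzero subspace of $E$, and equals $E$
by part 4 of Theorem B. So all nonzero points of $E$ have the same isotropy
subgroup, namely the pointwise stabilizer of $E$.
\end{proof}

\section{Remarks on the Lie group and on the series in $\R^4$}
\label{sec:remarks}

In \cite{L}, part 4 of Theorem B is also asserted for the Lie group $G$.
Lauterbach and Schwenker \cite{LS} note that this is incorrect. In our
coordinates the reason is visible at once.

\begin{proposition}
The isotropy subgroup of $v=(1,0,0,0)$ in $G=S^1P$ has the fixed point space
$\R v$.
\end{proposition}

\begin{proof}
This subgroup contains $-iR_1^2=\diag(1,-1,1,-1)$ and $R_2^2$, whose common
fixed point space is $\C v$. It also contains $iR_2$, which acts on $\C v$ by
complex conjugation.
\end{proof}

The parity is lost only in passing to the closure. Indeed, the fixed point
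space of a subgroup of $\bigcup_\ell G(\ell)$ is cut out by finitely many of
its elements. These lie in a single $G(\ell)$ by part 3 of Theorem B, so the
dimension is even by part 4.

Finally, the argument of Section \ref{sec:proof} also explains the four
dimensional family from which \cite{L} starts. We have
$G_3(m)=\mu_m\rtimes P'$ with the $2$-group
$P'=\langle[j,1],[1,i],[1,j]\rangle$, and $P'$ commutes with the complex
structure $[j,1]$. Hence all fixed point spaces of $G_3(m)$ are even
dimensional, as was first shown in \cite{LM}.

\begin{thebibliography}{9}

\bibitem{BD} A.~Bartel and T.~Dokchitser, \emph{Rational representations and
permutation representations of finite groups}, Math. Ann. 364 (2016),
539--558; arXiv:1405.6616.

\bibitem{F} M.~Field, \emph{Symmetry breaking for compact Lie groups}, Mem.
Amer. Math. Soc. 120 (1996), no.~574.

\bibitem{Gh} Z.~Ghanem, \emph{The Ize conjecture redux: a parity criterion for
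global equivariant bifurcation guarantees}, arXiv:2606.05425 (2026).

\bibitem{L} R.~Lauterbach, \emph{Equivariant bifurcation and absolute
irreducibility in $\R^8$}, arXiv:1210.2420 (2012).

\bibitem{LM} R.~Lauterbach and P.~Matthews, \emph{Do absolutely irreducible
group actions have odd dimensional fixed point spaces?}, arXiv:1011.3986
(2010).

\bibitem{LS} R.~Lauterbach and S.~Schwenker, \emph{Equivariant bifurcations in
four-dimensional fixed point spaces}, Dynamical Systems 32 (2017), 117--147;
arXiv:1511.00545.

\bibitem{R} H.~Ruan, \emph{Fixed points in absolutely irreducible real
representations}, Illinois J. Math. 55 (2011), 1551--1567.

\end{thebibliography}

\end{document}
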